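\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Jc}{\mathcal{J}}

\begin{document}

\title{A short proof of the classification of nearly Gorenstein Hibi rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog, Hibi and Stamate showed that the Hibi ring of a finite poset is nearly Gorenstein exactly when the connected components of the poset are pure and their ranks differ by at most one. We derive this directly from the monomial basis of the canonical module, without using Segre products. Necessity is read off from two generators of the maximal ideal, and sufficiency from one explicit formula.
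\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This note is concerned with the canonical trace of Hibi rings. Let $K$ be any field, and let $R$ be a positively graded Cohen--Macaulay $K$-algebra with graded maximal ideal $\mm$ and canonical module $\omega_R$. The images of all $R$-linear maps $\omega_R\to R$ generate an ideal $\tr(\omega_R)$, the canonical trace. Following Herzog, Hibi and Stamate \cite{HHS}, one says that $R$ is {\em nearly Gorenstein} when $\mm\subseteq\tr(\omega_R)$. Their study of this ideal leads up to the classification of the nearly Gorenstein Hibi rings \cite[Theorem 5.4]{HHS}, which is the theorem we reprove.

The original proof has three stages. First, if the Hibi ring of a poset $P$ is nearly Gorenstein, then the intervals below and above each element of $P$ are pure \cite[Lemma 5.1]{HHS}. Next, a connected poset with this property is itself pure \cite[Lemma 5.2]{HHS}. Finally, the ring is written as a Segre product of Gorenstein rings. The rank condition and the converse then come from a computation of the canonical trace of such products \cite[Theorem 4.15]{HHS}, which rests on theorems of Goto and Watanabe \cite{GW}.

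The closest later work is that of Herzog, Mohammadi and Page \cite[Theorem 3.4]{HMP}, who determine $\tr(\omega_R)$ whenever it contains a power of $\mm$. They approach purity through the anti-canonical module (see Remark~\ref{both}), and they again obtain the rank condition and the converse from Segre products. Miyazaki and Page \cite{MP} describe the radical of the canonical trace of any Hibi ring. Hall, K\"olbl, Matsushita and Miyashita \cite{HKMM} extend the classification to $(0,1)$-polytopes with the integer decomposition property, working with Minkowski decompositions and the results of \cite{HMP} on Segre products.

The proof given here needs none of the three stages. The only result we quote is the classical description of a Hibi ring and its canonical module by monomials, from which \cite{HHS} and \cite{HMP} also start. In Section~\ref{sec:trace} we express membership in the trace by a pair of inequalities, see Lemma~\ref{criterion}. This is a reformulation of known facts, and we prove it in full.

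The classification is Theorem~\ref{main} in Section~\ref{sec:hibi}. The main point is to apply the lemma to just two monomials, those of the empty poset ideal and of $P$ itself. This yields two rank functions on $P$, one constant on the maximal elements and the other constant on the minimal elements. Their difference is constant on each component, which forces purity, and the first of them also bounds the ranks. For the converse we write down a solution of the inequalities.

Section~\ref{sec:pure} is not needed for the classification. It shows that the same argument gives the theorem of Herzog, Mohammadi and Page.

\section{The canonical trace of a Hibi ring}
\label{sec:trace}

Let $P=\{p_1,\ldots,p_n\}$ be a finite poset. We assume $n\geq1$, since the empty poset gives a polynomial ring in one variable, for which there is nothing to prove. The {\em rank} of $P$ is the largest value of $|C|-1$ for a chain $C\subseteq P$, and $P$ is {\em pure} if its maximal chains all have the same size. We write $\Jc(P)$ for the lattice of poset ideals, that is, of downward closed subsets of $P$.

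Let $\widehat P$ be obtained from $P$ by adding a least element $-\infty$ and a greatest element $+\infty$. An {\em edge} is a pair $e=(a,b)$ such that $b$ covers $a$ in $\widehat P$. It is a {\em bottom edge} if $a=-\infty$, and a {\em top edge} if $b=+\infty$. The remaining edges form a graph on $P$, whose connected components are the {\em components} of $P$.

Let $\Lambda$ be the group of maps $\xi\colon\widehat P\to\ZZ$ with $\xi(+\infty)=0$. For $\xi\in\Lambda$ and an edge $e=(a,b)$ we set
\[
u^\xi=s^{\xi(-\infty)}\prod_{i=1}^n x_i^{\xi(p_i)}\in K[x_1^{\pm1},\ldots,x_n^{\pm1},s^{\pm1}],
\qquad
\partial\xi(e)=\xi(a)-\xi(b).
\]
An inequality such as $\partial\xi\geq0$ is meant to hold on every edge.

For $\alpha\in\Jc(P)$ let $\rho_\alpha\in\Lambda$ be the characteristic function of $\alpha\cup\{-\infty\}$. The {\em Hibi ring} of the distributive lattice $L=\Jc(P)$ is
\[
R=\mathcal R_K[L]=K[\,u^{\rho_\alpha} : \alpha\in\Jc(P)\,].
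\]
It is graded by the exponent of $s$, and the monomials $u^{\rho_\alpha}$ generate $\mm$. By Hibi \cite{Hibi}, the ring $R$ is Cohen--Macaulay, and
\begin{equation}
\label{bases}
R=\bigoplus_{\xi\in\Lambda,\ \partial\xi\geq0}Ku^\xi,
\qquad
\omega_R=\bigoplus_{\delta\in\Lambda,\ \partial\delta\geq1}Ku^\delta.
\end{equation}
The first formula holds because any $\xi$ with $\partial\xi\geq 0$ is the sum of the $\rho_{\alpha_j}$ with $\alpha_j=\{p\in P:\xi(p)\geq j\}$ and $1\leq j\leq\xi(-\infty)$. The second is an instance of the Danilov--Stanley theorem, according to which the canonical module of a normal affine semigroup ring is spanned by the monomials in the relative interior of its cone \cite[Theorem 6.3.5]{BH}.

\begin{Lemma}
\label{criterion}
The ideal $\tr(\omega_R)$ has as a $K$-basis the monomials $u^\rho$, $\rho\in\Lambda$, for which there exists $\delta\in\Lambda$ with
\begin{equation}
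\label{ineq}
1\leq\partial\delta\leq1+\partial\rho.
\end{equation}
\end{Lemma}

\begin{proof}
If \eqref{ineq} holds, then $u^\delta\in\omega_R$ and $\partial(\rho-\delta)\geq-1$. By \eqref{bases}, multiplication by $u^{\rho-\delta}$ maps $\omega_R$ into $R$. It sends $u^\delta$ to $u^\rho$, so $u^\rho\in\tr(\omega_R)$.

Conversely, the trace is spanned by the elements $\varphi(u^\delta)$ with $\varphi\in\Hom_R(\omega_R,R)$ and $\partial\delta\geq1$. It suffices to show that every monomial $u^\rho$ occurring in $\varphi(u^\delta)$ satisfies $\partial\delta(e)\leq1+\partial\rho(e)$ for each edge $e=(a,b)$.

Since $b$ covers $a$, there is a linear extension of $\widehat P$ which lists first the elements $c<b$ other than $a$, then $a$, then $b$, and then the rest. Let $\eta(c)$ be the number of elements listed after $c$. Then $u^\eta\in\omega_R$ and $\partial\eta(e)=1$. From $u^\delta\varphi(u^\eta)=u^\eta\varphi(u^\delta)$ we see that $u^{\eta+\rho-\delta}$ occurs in $\varphi(u^\eta)\in R$. Hence $1+\partial\rho(e)-\partial\delta(e)\geq0$.
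\end{proof}

\begin{Remark}
{\em
The lemma can also be obtained from the formula $\tr(\omega_R)=\omega_R\cdot\omega_R^{-1}$ of \cite[Lemma 1.1]{HHS} and the description of $\omega_R^{-1}$ in \cite{Miyazaki} and \cite[Corollary 3.3]{HMP}. Testing against a map $\eta$ with $\partial\eta(e)=1$ is an idea from the proof of \cite[Lemma 5.1]{HHS}.
}
\end{Remark}

\section{The nearly Gorenstein property}
\label{sec:hibi}

By Lemma~\ref{criterion}, the ring $R$ is nearly Gorenstein if and only if \eqref{ineq} has a solution $\delta$ for each $\rho=\rho_\alpha$ with $\alpha\in\Jc(P)$.

\begin{Theorem}[Herzog--Hibi--Stamate]
\label{main}
Let $K$ be a field, $P$ a finite poset with components $P_1,\ldots,P_q$, and $L=\Jc(P)$. The following conditions are equivalent:
\begin{enumerate}
\item[{\em (i)}] $\mathcal R_K[L]$ is nearly Gorenstein;
\item[{\em (ii)}] each $P_i$ is pure, and $|\rank(P_i)-\rank(P_j)|\leq1$ for all $i$ and $j$.
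\end{enumerate}
\end{Theorem}

\begin{proof}
(i)$\Rightarrow$(ii): The function $\partial\rho_\emptyset$ is $1$ on the bottom edges and $0$ elsewhere, while $\partial\rho_P$ is $1$ on the top edges and $0$ elsewhere. Let $\delta$ and $\varepsilon$ be solutions of \eqref{ineq} for $\rho_\emptyset$ and $\rho_P$, respectively. Then $\partial\delta=1$ off the bottom edges, and $\partial\varepsilon=1$ off the top edges. In particular, $\delta-\varepsilon$ takes a constant value $c_i$ on each $P_i$.

Let $C$ be a maximal chain of $P_i$, with least element $a$. Summing $\partial\delta$ along $C\cup\{+\infty\}$ gives $\delta(a)=|C|$, and the edge $(-\infty,a)$ gives $\varepsilon(a)=\varepsilon(-\infty)-1$. Therefore
\[
|C|=c_i+\varepsilon(-\infty)-1
\]
does not depend on $C$, and $P_i$ is pure. Moreover, \eqref{ineq} for $\delta$ on the edge $(-\infty,a)$ reads $1\leq\delta(-\infty)-|C|\leq2$. So the ranks of the components differ by at most one.

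(ii)$\Rightarrow$(i): Let $Q$ be the (possibly empty) union of the components of rank $\rank(P)-1$. For $a\in\widehat P$ let $h(a)$ be the rank of the interval $[a,+\infty]$. As the components are pure, all saturated chains from a given $a\in P$ to $+\infty$ have the same length. Hence $\partial h=1$, except on the bottom edges ending in $Q$, where $\partial h=2$.

Given $\alpha\in\Jc(P)$, set
\[
\delta=h+\chi_{\alpha\cap Q},
\]
where $\chi$ denotes the characteristic function. On an edge with no end in $Q$ we have $\partial\delta=\partial h=1$. Any other edge has both ends in $Q\cup\{\pm\infty\}$, where $\delta$ agrees with $(h-\rho_\emptyset)+\rho_\alpha$. On such an edge $\partial(h-\rho_\emptyset)=1$, and so $\partial\delta=1+\partial\rho_\alpha$. Since $\partial\rho_\alpha\geq0$, in both cases \eqref{ineq} holds for $\rho=\rho_\alpha$.
\end{proof}

\begin{Remark}
{\em
The maps $\omega_R\to R$ produced in the second half of the proof correspond to the multiplication maps in the proof of \cite[Theorem 4.15(i)]{HHS}. Written in terms of $\widehat P$, they can be checked edge by edge, so one needs neither the Segre decomposition of $R$ nor that of $\omega_R$.
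}
\end{Remark}

\section{Posets with pure components}
\label{sec:pure}

We keep the notation of the previous section, and set $d_i=\rank(P)-\rank(P_i)$ and $N=\max_i d_i$. The next statement is \cite[Theorem 3.4]{HMP}, except that there condition (iii) asks for a power of $\mm$.

\begin{Proposition}
\label{power}
The following conditions are equivalent:
\begin{enumerate}
\item[{\em (i)}] each $P_i$ is pure;
\item[{\em (ii)}] $\tr(\omega_R)=\mm^N$;
\item[{\em (iii)}] $\tr(\omega_R)$ contains $s^k$ and $(x_1\cdots x_ns)^k$ for some $k\geq0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i): Let $\delta$ and $\varepsilon$ solve \eqref{ineq} for $k\rho_\emptyset$ and $k\rho_P$. Again $\partial\delta=1$ off the bottom edges and $\partial\varepsilon=1$ off the top edges. Nothing more was used to prove purity in Theorem~\ref{main}.

(i)$\Rightarrow$(ii): Let $\rho=\rho_{\alpha_1}+\cdots+\rho_{\alpha_N}$ with $\alpha_j\in\Jc(P)$. Let $Q_j$ be the union of the $P_i$ with $d_i\geq j$, and set $\delta=h+\sum_{j=1}^N\chi_{\alpha_j\cap Q_j}$. On the edges with an end in $P_i$ we have
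\[
\partial\delta=\partial(h-d_i\rho_\emptyset)+\sum_{j=1}^{d_i}\partial\rho_{\alpha_j}=1+\sum_{j=1}^{d_i}\partial\rho_{\alpha_j}.
\]
Thus \eqref{ineq} holds, and $\mm^N\subseteq\tr(\omega_R)$.

For the other inclusion, let $\rho$ and $\delta$ be any pair satisfying \eqref{ineq}. We sum the left inequality along a longest maximal chain of $\widehat P$, and the right one along a shortest. This gives
\[
\rank(P)+2\leq\delta(-\infty)\leq\rank(P)+2-N+\rho(-\infty).
\]
Hence $u^\rho$ has degree at least $N$, and it lies in $\mm^N$.
\end{proof}

\begin{Remark}
\label{both}
{\em
The idea of testing the powers of $s$ appears in the proof of \cite[Theorem 3.4]{HMP}. However, one monomial alone does not detect purity. Let $P=\{a,b,c,d\}$ with $a<b<c$ and $d<c$, a connected poset which is not pure. Here $\partial h=1$, except on the edge $(-\infty,d)$, where $\partial h=2$. Thus $s\in\tr(\omega_R)$ by Lemma~\ref{criterion}. For the dual poset one gets $x_1x_2x_3x_4s\in\tr(\omega_R)$ in the same way.

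The argument in the arXiv version of \cite{HMP} starts from an element $p\in P$ with $[p,+\infty]$ not pure, and the first poset has no such element. That argument can be completed by adding its dual and \cite[Lemma 5.2]{HHS}. In the proof of Theorem~\ref{main}, the comparison of $\delta$ with $\varepsilon$ takes the place of all these steps.
}
\end{Remark}

\end{document}
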